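\documentclass[11pt]{amsart}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{corol}[theor]{Corollary}
\newtheorem{defin}[theor]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theor]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ex}[1]{#1_{\textup{ex}}}
\newcommand{\id}{\textup{id}}
\newcommand{\pr}{\textup{pr}}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Fam}{Fam}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\fib}{fib}

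\title{Fullness, weak dependent products and exact completion of homotopy categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the conditions that have been proposed for the local cartesian closure
of the exact completion of a category with weak finite limits.
For an arbitrary model category, we prove that they become equivalent
when they are required of the homotopy categories of all slices over fibrant objects.
For a single category they are all different.
In particular, we construct a combinatorial model category whose homotopy category
has weak dependent products although its exact completion is not locally cartesian closed.
The characterisation stated by Carboni and Rosolini is therefore false for weak finite limits.
We also show that the Fullness Axiom is not necessary for local cartesian closure,
and that homotopy weak dependent products are not necessary for the Fullness Axiom.
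\end{abstract}

\maketitle

\section{Introduction}

Shortly after Carboni and Vitale had extended the exact completion $\ex\bC$
to categories $\bC$ with weak finite limits~\cite{CV},
Carboni and Rosolini stated that $\ex\bC$ is locally cartesian closed
precisely when $\bC$ has weak dependent products~\cite{CR}.
Emmenegger found that their proof, which is valid when $\bC$ has finite limits,
does not cover weak ones~\cite{Elcc}.
He gave a correct characterisation by a condition
that ranges over all pseudo equivalence relations of $\bC$,
and related results for quotient completions of doctrines are in~\cite{Cioffo,MPR}.
To our knowledge it has remained undecided whether the original statement is true.
The question matters for homotopy categories, which seldom have pullbacks.

To deal with these categories, Emmenegger introduced in~\cite{Efull} \emph{dependent full diagrams},
a categorical form of Aczel's Fullness Axiom with precursors in~\cite{BM08,EP}.
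The conditions involved are the following, where the first one
refers to the case $\bC=\Ho\bM$ for a model category $\bM$.
\begin{enumerate}
\item[(H)] $\bM$ has homotopy weak dependent products.
\item[(F)] $\bC$ has dependent full diagrams.
\item[(L)] $\ex\bC$ is locally cartesian closed.
\item[(W)] $\bC$ has weak dependent products.
\end{enumerate}
Condition (H) is due to van den Berg and Moerdijk,
who derived (L) from it for path categories~\cite{BM18}.
The results of~\cite{Efull} are the implications
\begin{equation}\label{chain}
\textup{(H)}\ \Longrightarrow\ \textup{(F)}\ \Longrightarrow\
\textup{(L)}\ \Longrightarrow\ \textup{(W)},
\end{equation}
the first of them for path categories,
and the theorem that all four conditions hold if
$\bM$ is right proper, all its objects are cofibrant
and its underlying category has weak dependent products.

The present paper first replaces that theorem by a characterisation
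with no hypothesis on $\bM$.
We prove that (H) is equivalent to each of (F), (L) and (W)
holding in $\Ho(\bM/J)$ for all fibrant $J$,
and even to the mere cartesian closure of all the completions $\ex{(\Ho(\bM/J))}$
(Theorem~\ref{thm:slices}).
The argument works in any $\infty$-category with finite limits.
It rests on a form of the classical fact that homotopic sections of a fibration
are fibrewise homotopic, cf.~\cite{JT}.

One would like to have these equivalences without passing to slices.
Our main result is that this is impossible:
\emph{none of the implications in~\eqref{chain} can be reversed}.
There is a combinatorial model category whose homotopy category
satisfies (W) but not (L) (Theorem~\ref{thm:WnotL}).
So the statement of Carboni and Rosolini is false,
even for homotopy categories.
A slice of the same category refutes their characterisation
of cartesian closure by weak simple products.
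A second combinatorial model category satisfies (F) but not (H) (Theorem~\ref{thm:FnotH}).
Finally, there is a category with finite products and weak equalisers
which satisfies (L) but not (F) (Theorem~\ref{thm:LnotF}).
In set theory, Lubarsky proved that Exponentiation does not imply Fullness~\cite{Lub}.
Our example separates the corresponding categorical properties
in a pretopos with enough projectives.
It is not a homotopy category,
and we settle the implication from (L) to (F) for homotopy categories
only in a special case (Proposition~\ref{prop:points}).

All three examples are categories of families of objects in an additive category.
Such categories were considered in connection with cartesian closure
by Ad\'amek and Rosick\'y~\cite{AR20}, for complete additive categories.
Here it is essential to allow weak kernels.
The use of injective objects to produce weak exponentials goes back to~\cite{Ros,CR},
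and we combine it with Freyd's observation that the objects of a triangulated category
are injective in its abelian envelope~\cite{FreydSH}.

Section~\ref{sec:wdp} recalls the definitions
and gives criteria for (W) and (L) in categories of families.
Section~\ref{sec:full} separates (L) from (F).
The characterisation for homotopy categories is in Section~\ref{sec:ho},
and Section~\ref{sec:models} constructs the two model categories.

\section{Weak dependent products}
\label{sec:wdp}

Let $\bC$ be a category with weak finite limits.
We work with the axiom of choice, and we regard $\bC$ as a full subcategory of the category
$\widehat\bC$ of presheaves with values in a large enough universe.
A presheaf is \emph{covered} if it is a quotient of an object of $\bC$.
A cone in $\bC$ is a weak limit exactly when it covers the limit in $\widehat\bC$.
We use the following description of the exact completion~\cite{CV,HT}:
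$\ex\bC$ is the full subcategory of $\widehat\bC$ on the quotients $Y/R$,
where $Y$ is in $\bC$ and $R$ is a covered equivalence relation.
It is closed in $\widehat\bC$ under finite limits, images
and quotients of equivalence relations.
In this section $U\times_JX$ always denotes a pullback of presheaves.

For arrows $y\colon Y\to X$ and $x\colon X\to J$ of $\bC$,
a \emph{diagram over $x,y$} is a commutative diagram
\[
\xymatrix@C=3em@R=1.5em{
Y \ar[dr]_-y & V \ar[l]_-f \ar[d]^-{p_2} \ar[r]^-{p_1} & U \ar[d]^-u\\
& X \ar[r]_-x & J}
\]
in $\bC$ whose square is a weak pullback.
The arrow $f$ is \emph{determined by projections} if it factors through the cover $V\to U\times_JX$.
We use primes for the components of a second diagram over $x,y$.

\begin{defin}[\cite{CR,Efull}]\label{def:main}
A diagram over $x,y$ is
\begin{enumerate}
\item
a \emph{dependent full diagram} if, for every second diagram, there are
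$h\colon U'\to U$ with $uh=u'$, a weak pullback
$U'\xleftarrow{q_1}P\xrightarrow{q_2}V$ of $h$ and $p_1$,
and $k\colon P\to V'$ with $p_1'k=q_1$ and $f'k=fq_2$;
\item
a \emph{weak dependent product} if $f$ is determined by projections and,
for every second diagram with this property, there are $h\colon U'\to U$ and $k\colon V'\to V$
with $uh=u'$, $p_1k=hp_1'$ and $fk=f'$.
\end{enumerate}
A \emph{weak simple product} of a span $Z\leftarrow Y\to X$ is defined as in \textup{(2)},
with $U$ an object over $Z$, with $V$ a weak product of $U$ and $X$,
and with $f$ an arrow over $Z$ and $X$.
\end{defin}

Given $x\colon X\to J$ and $B\to X$ in $\widehat\bC$,
we write $\Pi_xB\to J$ for the dependent product of presheaves.
Its elements at $U$ are the pairs of an arrow $u\colon U\to J$
and an arrow $s\colon U\times_JX\to B$ over $X$.

\begin{rem}\label{rem:cov}\hfill
\begin{enumerate}
\item
A diagram over $x,y$ with $f$ determined by projections gives an arrow $U\to\Pi_xY$,
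and every such arrow arises in this way.
The diagram is a weak dependent product if and only if this arrow is epic,
because $k$ is supplied by the weak pullback once $h$ is given.
So a weak dependent product exists if and only if $\Pi_xY$ is covered.
Likewise, a span $Z\leftarrow Y\to X$ in $\bC/J$ has a weak simple product
if and only if the dependent product of $Y$ along $Z\times_JX\to Z$ is covered.
\item
By the Yoneda lemma, exponentials and dependent products that exist in $\ex\bC$ or its slices
agree with those of presheaves.
Suppose that $\ex\bC/J$ is cartesian closed and that $S,S'$ are covered sieves on $J\in\bC$.
Then their exponential over $J$, which is the sieve
\[
(S\Rightarrow S')=\{u\colon U\to J \mid ut\in S\text{ implies }ut\in S'\text{ for all }t\colon T\to U\},
\]
is covered.
\end{enumerate}
\end{rem}

The next lemma is Emmenegger's characterisation~\cite[Theorem 3.6]{Elcc}
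expressed with presheaves. We include a proof in this language.

\begin{lem}\label{lem:lcc}
$\ex\bC$ is locally cartesian closed if and only if $\Pi_xB$ is covered
for all $x\colon X\to J$ in $\bC$ and $B\to X$ in $\ex\bC$.
\end{lem}

\begin{proof}
Necessity follows from Remark~\ref{rem:cov}.
For sufficiency we show that $\ex\bC$ is closed under dependent products in $\widehat\bC$.

Take $x$ and $B$ as in the statement, and a cover $W\to\Pi_xB$ with kernel pair $R$.
Choose covers $K\to W\times_JW$ and $V\to K\times_JX$ by objects of $\bC$,
and let $v\colon V\to K$ be the projection.
The two arrows $K\to\Pi_xB$ give two arrows $V\to B$, with equaliser $V_0$ in $\ex\bC$.
The preimage of $R$ in $K$ is $\Pi_vV_0$, which is covered.
Hence $R$ is covered and $\Pi_xB$ is in $\ex\bC$.

Next let $B\to A\xrightarrow{a}J$ be in $\ex\bC$, with $J$ in $\bC$.
Choose covers $X_0\to A$ and $X_1\to X_0\times_AX_0$ by objects of $\bC$.
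Then $\Pi_aB$ is an equaliser of two arrows between
the dependent products of $B\times_AX_i$ along $X_i\to J$, for $i=0,1$.
So it is in $\ex\bC$.

Finally let $a\colon A\to I$ be arbitrary,
and choose covers $J_0\to I$ and $J_1\to J_0\times_IJ_0$ by objects of $\bC$.
The objects $P_i=\Pi_aB\times_IJ_i$ are in $\ex\bC$
by the previous case and the Beck--Chevalley condition.
The presheaf $\Pi_aB$ is the quotient of $P_0$ by the image of $P_1\to P_0\times P_0$.
\end{proof}

We now turn to families.
For the rest of this section \emph{small} has one of two meanings, kept fixed:
finite, or of the size of a set.
Let $\bD$ be an additive category with small hom-sets, small products and weak kernels.
Let $\bA$ be the category of cokernels of arrows of $\bD$,
taken among additive functors $\bD^{\textup{op}}\to\mathsf{Ab}$.
It is abelian, with pointwise kernels and cokernels,
and the objects of $\bD$ are projective in it~\cite{FreydRep}.
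Its hom-sets are small.
A natural transformation between the underlying presheaves of additive functors is additive,
so $\bA$ is a full subcategory of $\widehat\bD$ closed under finite limits.

Let $\bC=\Fam\bD$ be the full subcategory of $\widehat\bD$
on the small coproducts of representables.
It has finite products, formed from the direct sums of the summands,
and weak equalisers, formed from weak kernels.
The functor $\widehat\bD\to\widehat\bC$, $F\mapsto\widehat\bD(-,F)$,
is fully faithful and preserves limits and dependent products.
It preserves and reflects epimorphisms, since objects of $\bC$ are projective in $\widehat\bD$.
We may therefore regard $\ex\bC$ as a subcategory of $\widehat\bD$ and compute there.
A presheaf on $\bD$ is covered when it is generated by a small family of elements.
Note that an object of $\bA$ is generated by one element,
so an arrow from it to a coproduct of presheaves factors through one summand.

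Call an arrow of an abelian category \emph{tame}
if it is a pullback of an arrow between injective objects.

\begin{rem}\label{rem:inj}\hfill
\begin{enumerate}
\item
With enough injectives, every arrow $g\colon B\to X$ is tame.
Indeed, take a mono $i\colon B\to I$ into an injective,
and embed the cokernel of $(g,i)\colon B\to X\oplus I$ into an injective $I'$.
Then $B\cong X\times_{I'}I$.
\item
An object $Z$ of $\bD$ is injective in $\bA$ if every arrow $X\to Y$ of $\bD$
has a weak kernel $K\to X$ for which $\bD(Y,Z)\to\bD(X,Z)\to\bD(K,Z)$ is exact.
Indeed, the homology of this sequence is $\operatorname{Ext}^1_{\bA}(F,Z)$,
where $F$ is the cokernel of $X\to Y$ in $\bA$.
\end{enumerate}
\end{rem}

\begin{lem}\label{lem:tame}
If $x\colon X\to J$ is an arrow of $\bA$ and $B\to X$ is tame, then $\Pi_xB$ is covered.
\end{lem}

\begin{proof}
Write $B$ as the pullback of $b\colon I\to I'$ along $a\colon X\to I'$, with $I,I'$ injective.
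An arrow $U\times_JX\to B$ over $X$ is then an arrow $s\colon U\times_JX\to I$ with $bs=a\,\pr_2$.
Consider the small set of pairs
\[
\sigma\colon X\to I,\quad\rho\colon J\to I'\qquad\text{such that}\qquad a=b\sigma+\rho x.
\]
For such a pair let $W_{\sigma,\rho}\to J$ be the pullback of $b$ along $\rho$,
and define $e\colon W_{\sigma,\rho}\times_JX\to I$ by $e((j,i),\xi)=i+\sigma\xi$.
Since $b(i+\sigma\xi)=\rho x\xi+b\sigma\xi=a\xi$,
this gives an arrow $W_{\sigma,\rho}\to\Pi_xB$.
It suffices to prove that these arrows are jointly epic.

Let $(u,s)$ be an element of $\Pi_xB$ at $U\in\bD$.
The object $U\times_JX$ is the kernel of $(u,-x)\colon U\oplus X\to J$.
As $I$ is injective, $s$ extends to an arrow $(\tau,\sigma)\colon U\oplus X\to I$.
The arrow $(b\tau,b\sigma-a)\colon U\oplus X\to I'$ vanishes on $U\times_JX$.
As $I'$ is injective, it equals $\rho\circ(u,-x)$ for some $\rho$.
Thus $b\tau=\rho u$ and $a=b\sigma+\rho x$,
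and the element $(u,\tau)\colon U\to W_{\sigma,\rho}$ is mapped to $(u,s)$.
\end{proof}

Objects of $\ex\bC$ need not be coproducts of objects of $\bA$.
The following lemma takes care of this.

\begin{lem}\label{lem:approx}
For every $B$ in $\ex\bC$ there is a small family of arrows $B_m\to B$, with $B_m$ in $\bA$,
such that every arrow from an object of $\bA$ to $B$ factors through one of them.
\end{lem}

\begin{proof}
Write $B=Y/R$ with $Y=\coprod_lY_l$ and $Y_l$ in $\bD$.
Since $R$ is covered, it is a small union of presheaves $R_m$,
each a subobject in $\bA$ of some $Y_l\oplus Y_{l'}$.
For those $m$ with $l=l'$ consider the subobjects
\[
L_m=\{\eta\in Y_l\mid(\eta,\eta)\in R_m\},\qquad N_m=\{\nu\in L_m\mid(0,\nu)\in R_m\}
\]
in $\bA$, and put $B_m=L_m/N_m$.
We have $(\eta,\eta+\nu)\in R_m$ for $\eta\in L_m$ and $\nu\in N_m$,
so $L_m\to B$ factors through $B_m$.

Let $s\colon A\to B$ with $A$ the cokernel of an arrow $d\colon K\to V$ of $\bD$.
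Lift the composite $V\to A\to B$ to an arrow $f\colon V\to Y_l$.
The element $(f\pr_1,\,f\pr_1+fd\,\pr_2)$ of $Y\times Y$ at $V\oplus K$
belongs to $R$, hence to some $R_m$.
Restricting to $V$ and to $K$ shows that $(f,f)$ and $(0,fd)$ belong to $R_m$.
So $f$ lands in $L_m$ and $fd$ lands in $N_m$.
The induced arrow $A\to B_m$ is the required factorisation.
\end{proof}

\begin{theor}\label{thm:fam}
Let $\bC=\Fam\bD$ be as above.
\begin{enumerate}
\item If every arrow of $\bD$ is tame in $\bA$, then $\bC$ has weak dependent products.
\item If every object of $\bD$ is injective in $\bA$, then $\bC$ has weak dependent products
and all its slices have weak simple products.
\item If $\bA$ has enough injectives, then $\ex\bC$ is locally cartesian closed.
\end{enumerate}
\end{theor}

\begin{proof}
Let $J$ be in $\bC$, let $X=\coprod_iX_i$ be a small coproduct in $\widehat\bD$ of objects of $\bA$,
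and consider arrows $B\to X\xrightarrow{x}J$ of presheaves.
Write $B_i\to X_i\xrightarrow{x_i}J$ for their restrictions.
Suppose that each $B_i$ has a small family $B_{i,m}\to B_i$ as in Lemma~\ref{lem:approx}
for which the composites $B_{i,m}\to X_i$ are tame.
We claim that $\Pi_xB$ is covered.

The summands of $J$ can be treated separately, so assume $J\in\bD$.
For $U\in\bD$ over $J$ the pullback $U\times_JX_i$ is in $\bA$.
Hence $\coprod_m\Pi_{x_i}B_{i,m}\to\Pi_{x_i}B_i$ is epic.
By Lemma~\ref{lem:tame}, $\Pi_{x_i}B_i$ is a quotient
of a small coproduct $\coprod_{t\in T_i}W_{i,t}$ of objects of $\bD$.
Now $\Pi_xB$ is the product over $J$ of the presheaves $\Pi_{x_i}B_i$.
It is thus a quotient of the coproduct, indexed by the small set of all $t\in\prod_iT_i$,
of the products over $J$ of the families $(W_{i,t(i)})_i$.
Each of these is the kernel of an arrow $J\oplus\prod_iW_{i,t(i)}\to\prod_iJ$ of $\bD$,
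so it is in $\bA$. This proves the claim.

For (1), apply the claim to $B\in\bC$, with the summands of $B_i$ as the $B_{i,m}$,
and use Remark~\ref{rem:cov}.
The first assertion of (2) follows from (1).
For the second one, take a span $Z\leftarrow Y\to X$ in $\bC/J$.
Each summand $A$ of $Z\times_JX$ is a subobject in $\bA$ of an object $D$ of $\bD$.
An arrow $Y_l\to A$ is the pullback of $Y_l\to D$ along the inclusion, so it is tame,
and the claim applies to $Y\to Z\times_JX\to Z$.
For (3), combine the claim with Lemma~\ref{lem:approx},
Remark~\ref{rem:inj}(1) and Lemma~\ref{lem:lcc}.
\end{proof}

\section{Dependent full diagrams}
\label{sec:full}

For a category with pullbacks, (L) implies (F) by~\cite[Corollary 3.8]{Efull}.
In this section we show that finite products are not enough.
Here small means finite, and from now on $\Bbbk$ is the field with two elements.
Consider the graded algebra
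\[
\Lambda=\Bbbk[t_0,t_1,t_2,\dots]/(t_0^2,t_1^2,t_2^2,\dots),\qquad\deg t_n=2^n.
\]
Let $\bD$ be the category of finitely generated free $\mathbb Z$-graded $\Lambda$-modules
and degree-preserving homomorphisms.
Its hom-sets are finite, because $\Lambda$ is finite in each degree.

\begin{lem}\label{lem:lambda}
$\bD$ has weak kernels, and $\bA$ has enough injectives.
\end{lem}

\begin{proof}
The category $\bA$ is that of finitely presented graded $\Lambda$-modules.
Let $\Lambda_n$ be the finite subalgebra generated by $t_0,\dots,t_{n-1}$.
Since $\Lambda$ is free over $\Lambda_n$, extension of scalars is exact and faithful.
Any finitely many objects and arrows of $\bA$ are extended from
finite graded $\Lambda_n$-modules, for some $n$.
So kernels of arrows of $\bD$ are finitely generated, and $\bD$ has weak kernels.

The exterior algebra $\Lambda_n$ is a graded Frobenius algebra.
Hence its finite free graded modules are injective,
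and every finite graded module embeds into one of them.
Extending scalars, every object of $\bA$ embeds into an object of $\bD$.
Moreover, a mono $M\to M'$ in $\bA$ and an arrow from $M$ to an object of $\bD$
come from a mono and an arrow to a free module over some $\Lambda_n$,
where the extension problem has a solution.
So objects of $\bD$ are injective in $\bA$.
\end{proof}

\begin{theor}\label{thm:LnotF}
The category $\bC$ of finite families of objects of $\bD$ has finite products and weak equalisers,
and $\ex\bC$ is a locally cartesian closed pretopos.
However, $\bC$ does not have dependent full diagrams.
\end{theor}

\begin{proof}
Local cartesian closure follows from Lemma~\ref{lem:lambda} and Theorem~\ref{thm:fam}(3).
The exact subcategory $\ex\bC$ of $\widehat\bD$ is closed under finite coproducts,
so it is a pretopos.

Take the one-element families $J=\Lambda$, $X=0$ and $Y=\Lambda$, with $x$ and $y$ zero.
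Suppose that there is a dependent full diagram over $x,y$.
Write $p_l\colon V_l\to U_{i(l)}$ and $f_l\colon V_l\to\Lambda$
for the finitely many components of $p_1$ and $f$, and put $N_l=f_l(\ker p_l)$.
Choose $d=2^n$ so large that every nonzero $N_l$
has a nonzero homogeneous element of degree less than $3d$.

Let $U'$ be free on a generator $a$ of degree $d$,
and let $V'$ be free on a generator $b$ of degree $2d$. Define
\[
u'(a)=t_n,\qquad p_1'(b)=t_na,\qquad f'(b)=t_{n+1}.
\]
The annihilator of $t_n$ is $t_n\Lambda$.
So $p_1'$ maps onto $\ker u'$, and we have a second diagram over $x,y$.
Also $\ker p_1'=t_nV'$.
Let $h$, $P$ and $k$ be as in Definition~\ref{def:main}(1).
Since $uhp_1'=0$ and $V$ is a weak pullback,
there are an index $l$ and an arrow $g\colon V'\to V_l$ with $p_lg=hp_1'$.
In particular $h$ lands in $U_{i(l)}$.

Let $c\in U'$ and $v\in V_l$ be homogeneous of the same degree, with $h(c)=p_l(v)$.
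They define a cone whose vertex is free on one generator, and this cone factors through $P$.
Composing with $k$ we find $v'\in V'$, of that same degree, with
\begin{equation}\label{eq:refine}
p_1'(v')=c\qquad\text{and}\qquad f'(v')=f_l(v).
\end{equation}
Taking $c=0$ gives $N_l\subseteq f'(\ker p_1')=t_nt_{n+1}\Lambda$.
This ideal vanishes in degrees less than $3d$, so $N_l=0$.

Now take $c=t_na$ and $v=g(b)$.
The only nonzero element of $V'$ of degree $2d$ is $b$,
so~\eqref{eq:refine} gives $f_l(v)=t_{n+1}$.
But $p_l(t_nv)=h(t_n^2a)=0$.
Hence $N_l$ contains $f_l(t_nv)=t_nt_{n+1}\neq0$, a contradiction.
\end{proof}

\section{Dependent products in homotopy categories}
\label{sec:ho}

To avoid assumptions on a model structure we use $\infty$-categories, for which we refer to~\cite{HTT}.
We need the following facts from~\cite[Sections 7.5 and 7.6]{Cis}.
The localisation $\cX$ of a model category $\bM$ at its weak equivalences
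has finite limits, and $\Ho\cX\simeq\Ho\bM$.
Pullbacks of fibrant objects along fibrations are pullbacks in $\cX$.
For $J$ fibrant, the localisation of $\bM/J$ is $\cX/J$.
The same holds for a category of fibrant objects, such as a path category,
with the category of fibrations over $J$ in place of $\bM/J$.

In this section $\cX$ is any $\infty$-category with finite limits
and, unless we say otherwise, pullbacks are taken in $\cX$.
They are weak pullbacks in $\Ho\cX$, while finite products in $\cX$ are products in $\Ho\cX$.
One should keep in mind that $\Ho(\cX/J)$ is in general different from $(\Ho\cX)/J$.

\begin{defin}
A \emph{homotopy weak dependent product} of $Y\xrightarrow{y}X\xrightarrow{x}J$ in $\cX$
consists of $w\colon W\to J$ and an arrow $e\colon W\times_JX\to Y$ in $\cX/X$
with the following property.
For every $U\to J$ and every $f\colon U\times_JX\to Y$ in $\cX/X$,
there is $h\colon U\to W$ in $\cX/J$ such that $e(h\times_JX)$ and $f$ are homotopic in $\cX/X$.
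\end{defin}

For the localisation of a path category this is Definition 5.2 of~\cite{BM18}.
We say that a model category has homotopy weak dependent products if its localisation does.
The first lemma is Lemma 4.9 of~\cite{Efull} in the present setting, with the same argument.

\begin{lem}\label{lem:HF}
If $\cX$ has homotopy weak dependent products, then $\Ho\cX$ has dependent full diagrams.
\end{lem}

\begin{proof}
Choose representatives in $\cX$ of $x$ and $y$.
A homotopy weak dependent product $w,e$ of them
gives a diagram over $x,y$ in $\Ho\cX$ with $V=W\times_JX$.
Given a second diagram, let $P=U'\times_JX$, with projections $q_1$ and $r$.
As $V'$ is a weak pullback, there is $k\colon P\to V'$ with $p_1'k=q_1$ and $p_2'k=r$ in $\Ho\cX$.
A choice of homotopy $yf'k\simeq r$ makes $f'k$ an arrow of $\cX/X$.
So there is $h\colon U'\to W$ over $J$ with $eq_2\simeq f'k$, where $q_2=h\times_JX$.
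The arrows $q_1,q_2$ exhibit $P$ as the pullback in $\cX$ of $h$ and $V\to W$.
\end{proof}

For a converse we must recover homotopies over $X$ from equalities in a homotopy category.
This is possible when the domain is a product with $X$.

\begin{lem}\label{lem:sections}
Let $y\colon Y\to X$ be an arrow of $\cX$,
and regard $Z=U\times X$ as an object over $X$ via $\pr_2$.
Two arrows $f_0,f_1\colon Z\to Y$ of $\cX/X$ which are homotopic in $\cX$
are homotopic in $\cX/X$.
\end{lem}

\begin{proof}
The space $\Map_{\cX/X}(Z,Y)$ is the homotopy fibre over $\pr_2$ of
$y_*\colon\Map(Z,Y)\to\Map(Z,X)$.
Consider the map
\[
\sigma\colon\Map(Z,X)\to\Map(Z,Y),\qquad g\mapsto f_0\circ\langle\pr_1,g\rangle.
\]
It sends $\pr_2$ to $f_0$, and $y_*\sigma$ is homotopic to the identity because $yf_0\simeq\pr_2$.
Hence $y_*$ is surjective on fundamental groups based at $f_0$.
By the long exact sequence, the only component of the fibre
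that maps to the component of $f_0$ in $\Map(Z,Y)$ is the component of $f_0$.
\end{proof}

\begin{theor}\label{thm:slices}
The following are equivalent for an $\infty$-category $\cX$ with finite limits.
\begin{enumerate}
\item $\cX$ has homotopy weak dependent products.
\item $\Ho(\cX/J)$ has dependent full diagrams for every $J$.
\item $\ex{(\Ho(\cX/J))}$ is locally cartesian closed for every $J$.
\item $\Ho(\cX/J)$ has weak dependent products for every $J$.
\item $\ex{(\Ho(\cX/J))}$ is cartesian closed for every $J$.
\end{enumerate}
In particular they are equivalent for any model category $\bM$ in place of $\cX$,
with $J$ ranging over the fibrant objects.
\end{theor}

\begin{proof}
Condition (1) passes to the slices of $\cX$, so it implies (2) by Lemma~\ref{lem:HF}.
The implication from (2) to (3) is \cite[Theorem 3.7]{Efull},
which says that (F) implies (L) for every category with weak finite limits.
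Condition (3) implies (5), and it implies (4) by Remark~\ref{rem:cov}.

Assume (4) or (5), and let $Y\xrightarrow{y}X\xrightarrow{x}J$ be given.
Replacing $\cX$ with $\cX/J$, we may suppose that $J$ is terminal.
The elements at $U$ of the presheaf $\Pi_xY$ on $\Ho\cX$ are then
the arrows $f\colon U\times X\to Y$ of $\Ho\cX$ with $yf=\pr_2$.
Under (4), this presheaf is covered by Remark~\ref{rem:cov}.
Under (5), it is the pullback in $\ex{(\Ho\cX)}$ of $Y^X\to X^X$
along the transpose $1\to X^X$ of the identity, so it is again covered.

Let $e\colon W\times X\to Y$ correspond to a cover.
Choose a homotopy $ye\simeq\pr_2$, making $e$ an arrow of $\cX/X$.
For every $f\colon U\times X\to Y$ in $\cX/X$ there is $h\colon U\to W$
such that $e(h\times X)$ and $f$ are homotopic in $\cX$.
They are homotopic in $\cX/X$ by Lemma~\ref{lem:sections}, which proves (1).
\end{proof}

\begin{rem}
If $\bM$ is right proper, has only cofibrant objects and has weak dependent products,
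then (1) holds by~\cite[Corollary 4.4]{Efull}.
Theorem 4.10 of~\cite{Efull} is the resulting case $J=1$ of (2) and (3).
\end{rem}

Without slices we can still obtain some dependent full diagrams from (L).

\begin{prop}\label{prop:points}
If $\ex{(\Ho\cX)}$ is locally cartesian closed,
then $\Ho\cX$ has a dependent full diagram over every pair $Y\to1\xrightarrow{x}J$.
\end{prop}

\begin{proof}
The loop object $G$ of $J$ at $x$ is a group in $\Ho\cX$,
and it acts on the fibre $\fib(u)$ of every $u\colon U\to J$.
By the long exact sequence, the presheaf $\fib(u)/G$
is the pullback of $u$ and $x$ among presheaves on $\Ho\cX$.
Let $G$ act on $Y^G$ by $(g\varphi)(g')=\varphi(g'g)$,
and let $B=Y^G/G$ in $\ex{(\Ho\cX)}$.
A cover of $\Pi_xB$ consists of $w\colon W\to J$ and $s\colon\fib(w)/G\to B$.
Lift $s$ to $\varphi\colon\fib(w)\to Y^G$, and define $e\colon\fib(w)\to Y$ by $e(v)=\varphi(v)(1)$.
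We show that $w$ and $e$ form a dependent full diagram.

Given a second diagram, choose $c\colon\fib(u')\to V'$ over $U'$.
The arrow $\varphi'\colon\fib(u')\to Y^G$ given by $\varphi'(v)(g)=f'c(gv)$ is equivariant,
so it defines an element of $\Pi_xB$ at $U'$.
Lift this element to $h\colon U'\to W$, and let $P,q_1,q_2$
be a weak pullback of $h$ and $\fib(w)\to W$.
The arrow $q_1$ lifts to some $r\colon P\to\fib(u')$,
and $\varphi q_2$ and $\varphi'r$ have the same image in $B$.
So $\varphi q_2=g\cdot\varphi'r$ for some $g\colon P\to G$.
Then $k=c\circ(g\cdot r)$ satisfies $p_1'k=q_1$ and $f'k=eq_2$.
\end{proof}

The pair used in the proof of Theorem~\ref{thm:LnotF} is of this form.
So the category in that theorem is not the homotopy category
of any $\infty$-category with finite limits.

\section{Two model categories}
\label{sec:models}

In this section we show that the slices in Theorem~\ref{thm:slices} cannot be dispensed with.
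Small now means of the size of a set.

Both examples come from one construction.
Let $\bG$ be a Grothendieck abelian category.
Let $\mathrm D^{\geq0}(\bG)$ be the full subcategory of its derived $\infty$-category
on the complexes without cohomology in negative degrees.
It is presentable and closed under limits,
and $H^0\colon\mathrm D^{\geq0}(\bG)\to\bG$ is accessible
and preserves limits~\cite[Sections 1.3.5 and 1.4.4]{HA}.
Given a locally presentable additive category $\bF$
and an accessible limit-preserving functor $\Phi\colon\bF\to\bG$, put
\[
\cD=\bF\times_{\bG}\mathrm D^{\geq0}(\bG),\qquad\bD=\Ho\cD.
\]
By~\cite[Theorem 5.5.3.18]{HTT}, $\cD$ is presentable and both projections preserve limits.
An object is a pair $(M,K)$ with an isomorphism $\Phi M\cong H^0K$.
Since $\bF$ and $\bG$ are ordinary categories,
an arrow of $\bD$ is a pair of an arrow of $\bF$ and an arrow of the derived category
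that agree under these isomorphisms.
Thus $\bD$ is additive and locally small, it has small products,
and fibres in $\cD$ are weak kernels in $\bD$.
Section~\ref{sec:wdp} therefore applies to it.

Let $\Fam\cD$ be the $\infty$-category of set-indexed families of objects of $\cD$,
with mapping spaces $\Map((F_i)_i,(G_j)_j)=\prod_i\coprod_j\Map(F_i,G_j)$.
Its homotopy category is $\Fam\bD$, and its pullbacks are computed summand by summand.

\begin{lem}\label{lem:model}
$\Fam\cD$ is the localisation of a combinatorial model category
in which every object is cofibrant.
\end{lem}

\begin{proof}
For a suitable regular cardinal $\kappa$, $\cD$ is the $\infty$-category of
those presheaves of spaces on its $\kappa$-compact objects
which take $\kappa$-small colimits to limits.
Let $\cX$ consist of the presheaves $F$ such that $F(0)$ is discrete
and $F$ takes pushouts and $\kappa$-small wide pushouts under $0$ to limits.
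As $0$ is initial, every presheaf $F$ maps naturally to the constant presheaf $F(0)$.
If $F(0)$ is discrete, $F$ is the coproduct of the fibres $F_i$ of this map,
and each $F_i(0)$ is contractible.
The limit conditions can be checked on these fibres,
so $F$ is in $\cX$ if and only if every $F_i$ is in $\cD$.
Maps of presheaves respect the decompositions, hence $\cX\simeq\Fam\cD$.

The conditions defining $\cX$ say that $F$ is local for a set of maps.
So $\cX$ is presented by a left Bousfield localisation
of an injective model category of simplicial presheaves, cf.~\cite[Section A.3.7]{HTT}.
\end{proof}

We shall need towers that no set of objects can approximate.
They come from the classical trees of decreasing sequences of ordinals,
familiar from the theory of abelian $p$-groups of large length.
A \emph{tower} is a diagram $M_0\leftarrow M_1\leftarrow M_2\leftarrow\cdots$ of $\Bbbk$-vector spaces.
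Let $\Delta$ be the constant tower $\Bbbk$.
For an ordinal $\alpha$, let $T^\alpha_n$ have as a basis
the strictly decreasing sequences of length $n$ of ordinals below $\alpha$.
Deleting last entries makes $T^\alpha$ a tower,
with $T^\alpha_0$ spanned by the empty sequence $\varnothing$.
Let $\varepsilon\colon T^\alpha\to\Delta$ send every basis element to $1$.

\begin{lem}\label{lem:towers}\hfill
\begin{enumerate}
\item $\lim T^\alpha=0$.
\item Let $\lambda$ be an infinite cardinal, $M$ a tower with $|M_n|\leq\lambda$ for all $n$,
and $\alpha=\lambda^+$.
For every $h\colon T^\alpha\to M$, the element $h(\varnothing)$ is in the image of $\lim M\to M_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(m_n)_n$ be in $\lim T^\alpha$.
Every sequence in the support of $m_n$ has an extension in the support of $m_{n+1}$.
If some $m_n$ were nonzero we would get an infinite decreasing sequence of ordinals.

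For (2), consider the tree whose nodes at level $n$
are the elements of $M_n$ lying over $h(\varnothing)$.
If it has no infinite branch, it has an ordinal rank function,
with values below $\lambda^+$ because there are at most $\lambda$ nodes.
By induction on $\beta$, the node $h(s)$ has rank at least $\beta$
whenever the sequence $s$ ends with $\beta$.
So the root has rank at least $\alpha=\lambda^+$, a contradiction.
\end{proof}

\begin{theor}\label{thm:WnotL}
There is a combinatorial model category $\bM$, with all objects cofibrant,
such that $\Ho\bM$ has weak dependent products
and $\ex{(\Ho\bM)}$ is not locally cartesian closed.
Moreover, a slice $(\Ho\bM)/J$ has weak simple products
although its exact completion is not cartesian closed.
\end{theor}

\begin{proof}
Let $\bG$ be the category of diagrams of vector spaces
\[
M_*\longrightarrow M_0\longleftarrow M_1\longleftarrow M_2\longleftarrow\cdots,
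\]
and let $\bF$ be the full subcategory of those for which $\lim_nM_n\to M_0$ is zero.
It is closed under limits and $\aleph_1$-filtered colimits,
since $\lim_n$ commutes with both.
Hence it is locally presentable by the reflection theorem~\cite[Theorem 2.48]{AR94},
and we can take its inclusion as $\Phi$.
Then $\bD$ is the full subcategory of the derived category of $\bG$
on the complexes $K$ with $H^iK=0$ for $i<0$ and $H^0K\in\bF$.
We regard objects of $\bG$ as complexes in degree $0$.
Let $\bM$ be given by Lemma~\ref{lem:model}, so that $\bC=\Ho\bM\simeq\Fam\bD$.

The fibre $K$ of an arrow $X\to Y$ of $\bD$ is a weak kernel,
and $K\to X\to Y$ is part of a distinguished triangle.
By Remark~\ref{rem:inj}(2), every object of $\bD$ is injective in $\bA$.
So $\bC$ has weak dependent products, and its slices have weak simple products,
by Theorem~\ref{thm:fam}(2).
Since $\ex{(\bC/J)}\simeq\ex\bC/J$, it remains by Remark~\ref{rem:cov}(2)
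to find covered sieves $S,S'$ on an object $J$ of $\bD$ such that $S\Rightarrow S'$ is not covered.

Let $N\in\bG$ be the constant diagram $\Bbbk$.
Let $E\subseteq N$ be its part at the vertices $*$ and $0$,
and let $L\subseteq E$ be its part at $0$.
Put $J=N/L$ and $X=E/L$.
The objects $E$, $X$ and $J$ are in $\bF$, although $N$ is not.
Let $S$ be generated by the inclusion $x\colon X\to J$,
and $S'$ by the composite $z\colon E\to N\to J$.
Every arrow $X\to E$ is zero, because $X_0=0$ and $E_*\to E_0$ is injective.
Since $x\neq0$, we have $x\notin S'$, and so
\begin{equation}\label{eq:notin}
x\notin(S\Rightarrow S').
\end{equation}

Extend the tower $T^\alpha$ to an object $U^\alpha$ of $\bG$
by the map $\Bbbk\to T^\alpha_0$, $1\mapsto\varnothing$.
It is in $\bF$ by Lemma~\ref{lem:towers}(1).
It contains $E$ as its part at $*$ and $0$,
and $\varepsilon$ extends to an arrow $\varepsilon\colon U^\alpha\to N$ which is the identity on $E$.
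Let $u_\alpha$ be the composite $U^\alpha\to N\to J$.
We claim that $u_\alpha\in(S\Rightarrow S')$.
Let $t\colon K\to U^\alpha$ be an arrow of $\bD$ such that $u_\alpha t$ factors through $x$.
Then the composite of $\varepsilon t$ with $N\to N/E=J/X$ is zero in the derived category.
By the distinguished triangle on $E\to N\to N/E$, the arrow $\varepsilon t$ factors through $E$.
Hence $u_\alpha t$ factors through $z$, as claimed.

Suppose now that $S\Rightarrow S'$ is generated by a set of arrows $w_i\colon W_i\to J$ of $\bD$.
Choose an infinite cardinal $\lambda$ bounding the size of all the vector spaces
in all the diagrams $H^0W_i$, and let $\alpha=\lambda^+$.
Then $u_\alpha$ factors through some $w_i$.
Since $U^\alpha$ is concentrated in degree $0$,
any arrow $U^\alpha\to W_i$ factors through the truncation $H^0W_i\to W_i$.
So $u_\alpha=wh$ for arrows $h\colon U^\alpha\to W$ and $w\colon W\to J$ of $\bF$,
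with $W=H^0W_i$ and $w\in(S\Rightarrow S')$.

By Lemma~\ref{lem:towers}(2), $h(\varnothing)$ is in the image of $\lim_nW_n\to W_0$.
As $W$ is in $\bF$, this forces $h(\varnothing)=0$.
Thus the restriction of $h$ to $E$ vanishes on $L$,
and it induces an arrow $\bar h\colon X\to W$ with $w\bar h=x$.
Hence $x\in(S\Rightarrow S')$, contradicting~\eqref{eq:notin}.
\end{proof}

\begin{theor}\label{thm:FnotH}
There is a combinatorial model category $\bM$, with all objects cofibrant,
such that $\Ho\bM$ has finite limits and dependent full diagrams,
but $\bM$ does not have homotopy weak dependent products.
\end{theor}

\begin{proof}
Let $\bG$ be the category of vector spaces, $\bF$ that of towers, and $\Phi=\lim$.
Let $\bM$ be given by Lemma~\ref{lem:model}.
Cohomology identifies the derived category of $\bG$ with graded vector spaces.
Hence $(M,K)\mapsto(M,(H^iK)_{i\geq1})$ is an equivalence
$\bD\simeq\bF\times\prod_{i\geq1}\bG$, and $\bD$ is abelian with enough injectives.
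By Remark~\ref{rem:inj}, every arrow of $\bD$ is tame in $\bD$,
and the injectives of $\bD$ remain injective in $\bA$.
The inclusion of $\bD$ into $\bA$ preserves pullbacks,
so every arrow of $\bD$ is tame in $\bA$.
By Theorem~\ref{thm:fam}(1), $\Ho\bM\simeq\Fam\bD$ has weak dependent products.
It has finite limits because $\bD$ does.
In a category with pullbacks, weak dependent products
are dependent full diagrams~\cite[Lemma 3.3]{Efull}.

Consider in $\cD$ the objects $J=(\Delta,\Bbbk)$, $X=0$ and $Y=(0,\Bbbk[-1])$,
where $\Bbbk[-1]$ is concentrated in degree $1$.
Suppose that $Y\to X\to J$ has a homotopy weak dependent product in $\Fam\cD$.
It consists of a set of arrows $w_i\colon(M^i,K^i)\to J$ of $\cD$
and of arrows $e_i\colon\fib(w_i)\to Y$.
Choose an infinite cardinal $\lambda$ bounding the size of all the $M^i_n$,
and let $\alpha=\lambda^+$.

By Lemma~\ref{lem:towers}(1), $(T^\alpha,0)$ is an object of $\cD$.
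The fibre of $u=(\varepsilon,0)\colon(T^\alpha,0)\to J$ is $(\ker\varepsilon,\Bbbk[-1])$.
Apply the universal property to $f=(0,\id)\colon\fib(u)\to Y$.
We get an index $i$ and $h\colon(T^\alpha,0)\to(M^i,K^i)$ over $J$
such that $f$ factors through the induced arrow $\fib(u)\to\fib(w_i)$.
So this arrow is injective on $H^1$ of the second components.
The connecting homomorphism $\Bbbk\to H^1\fib(u)$ is bijective,
so by naturality $\Bbbk\to H^1\fib(w_i)$ is injective.
By exactness, $w_i$ induces the zero map $\lim M^i\cong H^0K^i\to\Bbbk$.
But by Lemma~\ref{lem:towers}(2) some element of $\lim M^i$ lies over $h(\varnothing)$,
and $w_i$ sends it to $\varepsilon(\varnothing)=1$. This is a contradiction.
\end{proof}

We conclude by putting the results together.

\begin{corol}
Consider the conditions \textup{(H)}, \textup{(F)}, \textup{(L)} and \textup{(W)} of the introduction.
\begin{enumerate}
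\item
For every model category $\bM$, condition \textup{(H)} is equivalent to each of
\textup{(F)}, \textup{(L)} and \textup{(W)} holding in $\Ho(\bM/J)$ for all fibrant $J$.
\item
For homotopy categories of combinatorial model categories,
\textup{(W)} does not imply \textup{(L)}, and \textup{(F)} does not imply \textup{(H)}.
\item
For categories with finite products and weak equalisers, \textup{(L)} does not imply \textup{(F)}.
\end{enumerate}
\end{corol}

We do not know whether (L) implies (F) for a single homotopy category.
By Proposition~\ref{prop:points}, a counterexample would have to use
an arrow $x\colon X\to J$ whose domain is not terminal.

\end{document}
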